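\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title{Global classical solutions for the standard $k$-$\varepsilon$ turbulence model in ducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard $k$-$\e$ model of turbulence is shown to have a unique global classical solution for fully developed flow along a duct with a smooth cross-section of any shape and dimension. The data may be arbitrarily large, no coefficient is truncated, and the two turbulent Prandtl numbers need not be equal or close. For general periodic flows in three dimensions it is proved that, with the standard constants, no singularity occurs as long as the mean strain rate remains in $L^6$.
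\\\\
{\bf Keywords}: duct flow; global existence; $k$-$\e$ model; positivity; regularity criterion.\\
MSC 2020: 35A01, 35B45, 35K59, 35Q35, 76F60.
\end{abstract}

\section{Introduction}
In engineering, turbulent flows are mostly computed from averaged equations in which an eddy viscosity accounts for the unresolved motion. The best known closure of this kind is the $k$-$\e$ model \cite{LS,MP,Wilcox}. It expresses the eddy viscosity through the turbulent kinetic energy $k$ and its dissipation rate $\e$:
\begin{subequations}\label{KE}
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi=\nabla\cdot\big(2(\nu+\nu_T)Du\big),\qquad\nabla\cdot u=0,\label{KEu}\\
&\partial_tk+u\cdot\nabla k=\nabla\cdot\big((\nu+\nu_T)\nabla k\big)+\nu_TS^2-\e,\\
&\partial_t\e+u\cdot\nabla\e=\nabla\cdot\Big(\Big(\nu+\frac{\nu_T}{\sigma}\Big)\nabla\e\Big)+\frac{\e}{k}\big(c_1\nu_TS^2-c_2\e\big).
\end{align}
\end{subequations}
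Here $u$ and $\pi$ are the mean velocity and pressure, $\nu>0$ is the molecular viscosity, $Du$ is the symmetric part of $\nabla u$, and
\[
\nu_T=c_\mu\frac{k^2}{\e},\qquad S^2=2|Du|^2.
\]
The turbulent Prandtl number of $k$ has been given its standard value $1$. The standard values of the other constants are
\begin{equation}\label{std}
c_\mu=0.09,\qquad c_1=1.44,\qquad c_2=1.92,\qquad\sigma=1.3.
\end{equation}

The equations make sense only while $k$ and $\e$ are positive, and even this property is not evident. The relative decay rates of both unknowns are proportional to the frequency $\omega=\e/k$, which solves
\begin{equation}\label{omega}
\partial_t\omega+u\cdot\nabla\omega=\frac1{k^2}\nabla\cdot\Big(\Big(\nu+\frac{\nu_T}\sigma\Big)k^2\nabla\omega\Big)+\Big(\frac1\sigma-1\Big)\frac\omega k\nabla\cdot(\nu_T\nabla k)+(c_1-1)c_\mu S^2-(c_2-1)\omega^2.
\end{equation}
For $\sigma=1$ the maximum principle applies to \eqref{omega}, and the positivity arguments in \cite{MP} are carried out for equal diffusivities. For $\sigma\ne1$ the equation contains second derivatives of $k$, with a coefficient which is singular at $k=0$.

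The existence theory is correspondingly incomplete. Regular solutions have been constructed for short times \cite{Mathiaud,YQ} and, in a compressible setting, near an equilibrium \cite{BG}. Large data have been treated for modified systems, in which the diffusion terms are remodelled after a change of unknowns \cite{LM,GO,Dreyfuss}. For turbulent bursts in one dimension, without mean flow and molecular diffusion, solutions were obtained in \cite{BDK} for equal diffusivities, and self-similar ones in \cite{Hulshof} by perturbation from that case. Global weak solutions are known for Kolmogorov's two-equation model \cite{BM,MN}, but there the frequency obeys a maximum principle from the outset. We know of no result on global classical solvability with large data for the unmodified model \eqref{KE}-\eqref{std} in which the unknowns depend on more than one space variable.

We solve this problem for one of the basic applications of the model, fully developed flow in a straight duct $\Omega\times\R$. For $u=(0,0,U)$ and $\pi=-f(t)x_3$, with $U,k,\e$ independent of $x_3$, system \eqref{KE} reduces exactly to
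\begin{subequations}\label{Duct}
\begin{align}
&\partial_tU=\nabla\cdot\big((\nu+\nu_T)\nabla U\big)+f&&\text{in }\Omega\times\R^+,\label{DU}\\
&\partial_tk=\nabla\cdot\big((\nu+\nu_T)\nabla k\big)+\nu_T|\nabla U|^2-\e&&\text{in }\Omega\times\R^+,\label{Dk}\\
&\partial_t\e=\nabla\cdot\Big(\Big(\nu+\frac{\nu_T}{\sigma}\Big)\nabla\e\Big)+\frac{\e}{k}\big(c_1\nu_T|\nabla U|^2-c_2\e\big)&&\text{in }\Omega\times\R^+,\label{De}\\
&U=0&&\text{on }\partial\Omega\times\R^+,\\
&(U,k,\e)(\cdot,0)=(U_0,k_0,\e_0)&&\text{in }\Omega.
\end{align}
\end{subequations}
We allow $\Omega$ to be any smooth bounded domain in $\R^n$, $n\ge1$. On $\partial\Omega\times\R^+$ we impose either
\begin{equation}\label{bc}
\text{(N)}\quad\partial_\nn k=\partial_\nn\e=0\qquad\text{or}\qquad\text{(D)}\quad k=k_w,\ \ \e=\e_w,
\end{equation}
where $\nn$ is the outer normal and $k_w,\e_w$ are positive constants, as in a wall law with prescribed friction velocity. Global existence for arbitrary three-dimensional flows is not settled here. For these we prove that the closure cannot break down unless the mean flow becomes singular.

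Both results rest on the coupled quantity
\begin{equation}\label{H}
H(k,\e)=k^h\exp\Big(\lambda\frac{\e}{k}\Big),
\end{equation}
with a suitable $h>1$ and a small $\lambda>0$. The difference of the two diffusivities is a multiple of $\nu_T=c_\mu k/\omega$. If $k$ is bounded, this difference decays in $\omega$ just fast enough for the dissipation of $H$ to be positive definite, whatever the value of $\sigma$. An $L^1$ bound for $H$ then shows that the sink $\e$ in the equation for $k$ is essentially of size at most $k\log(1/k)$, which is too weak to drive $k$ to zero. For three-dimensional flows we also use the product $k^{14}\e^{-10}$. Products of powers of $k$ and $\e$ serve as unknowns in \cite{LM,MP}. The technique of selecting the exponents of such a product through the discriminant of its dissipation is known from chemotaxis, see \cite{LW} and, for negative exponents, \cite{Zhigun}.

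{\it Section \ref{SecRes}} contains the assumptions and the two main results, {\it Theorem \ref{ThmA}} on duct flows and {\it Theorem \ref{ThmB}} on three-dimensional flows. The properties of $H$ are derived in {\it Section \ref{SecH}}. The theorems are proved in {\it Sections \ref{SecA}} and {\it \ref{SecB}}, respectively. The material on scalar parabolic equations is gathered in {\it Appendix \ref{App}}.

\section{Classical solutions to \eqref{Duct} and \eqref{KE}}\label{SecRes}
The constants are always supposed to satisfy
\begin{equation}\label{const}
\nu,c_\mu,\sigma>0,\qquad c_1\ge0,\qquad c_2\ge1.
\end{equation}
For the duct problem we fix $p>n+2$ and require that
\begin{equation}\label{data}
f\in C^\infty([0,\infty)),\qquad U_0,k_0,\e_0\in W^{2,p}(\Omega),\qquad k_0,\e_0>0\ \text{ in }\Ob,
\end{equation}
and that the initial data satisfy the boundary conditions. We write $\Omega_T=\Omega\times(0,T)$ and denote by $W^{2,1}_p(\Omega_T)$ the space of functions $z$ with $z,\nabla z,\nabla^2z,\partial_tz\in L^p(\Omega_T)$. As $p>n+2$, such functions and their spatial gradients are H\"older continuous in $\Ob\times[0,T]$.

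\begin{Definition}[Classical solution]
Let $T\in(0,\infty]$. A triple $(U,k,\e)$ is a \underline{classical solution} of \eqref{Duct}-\eqref{bc} on $[0,T)$ if
\begin{enumerate}
\item[(i)] its components belong to $C^\infty(\Ob\times(0,T))$ and to $W^{2,1}_p(\Omega_{T'})$ for all $T'<T$;
\item[(ii)] $k,\e>0$ in $\Ob\times[0,T)$;
\item[(iii)] the equations and the initial and boundary conditions hold pointwise.
\end{enumerate}
\end{Definition}

\begin{Remark}[Constants]
Condition \eqref{const} includes \eqref{std}. The restriction $c_2\ge1$ cannot be dropped. Indeed, let $c_2<1$, $f=0$, and consider (N). Then there are solutions with $U=0$ and spatially constant $k,\e$. They satisfy $\omega'=(1-c_2)\omega^2$ and $k'=-\omega k$, so that $k$ vanishes at time $1/((1-c_2)\omega(0))$.
\end{Remark}

The main result is the following.

\begin{Theorem}[Global existence in ducts]\label{ThmA}
Let $n\ge1$ and assume \eqref{const}-\eqref{data}. For either choice in \eqref{bc}, problem \eqref{Duct} has a unique classical solution on $[0,\infty)$.
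\end{Theorem}

We prove it in {\it Section \ref{SecA}}. The same estimates give a regularity criterion for the full model on the torus $\T^3$.

\begin{Theorem}[Regularity in three dimensions]\label{ThmB}
Assume \eqref{std}. Let $T<\infty$, and let $(u,\pi,k,\e)$ be a smooth solution of \eqref{KE} in $\T^3\times[0,T)$ with $k,\e>0$. If
\begin{equation}\label{L6}
Du\in L^6(\T^3\times(0,T)),
\end{equation}
then $k$ and $\e$ stay between two positive constants, and $u,k,\e\in W^{2,1}_6(\T^3\times(0,T))$. In particular, $u,k,\e$ and their spatial gradients extend H\"older continuously to $t=T$.
\end{Theorem}

{\it Section \ref{SecB}} is devoted to its proof.

\begin{Remark}[Notation]
The letter $C$ stands for positive constants which may change from line to line, while numbered constants are fixed. Unless stated otherwise, they may depend on the solution under consideration and on its finite time horizon $T$, but never on $t<T$ or $T'<T$.
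\end{Remark}

\section{Coupled quantities for \eqref{KE} and \eqref{Duct}}\label{SecH}
We treat both problems at once. For \eqref{KE} let $\Omega=\T^3$, $n=3$ and $D_t=\partial_t+u\cdot\nabla$. For \eqref{Duct} let $D_t=\partial_t$ and $S=|\nabla U|$. A solution on $[0,T)$ with $T<\infty$ is fixed throughout.

\subsection{A balance law}
With the abbreviations
\[
\omega=\frac\e k,\qquad a=\nu+\nu_T,\qquad b=\nu+\frac{\nu_T}{\sigma},\qquad s=\frac ba,\qquad P=\nu_TS^2,
\]
the two scalar equations read
\begin{equation}\label{ke}
D_tk=\nabla\cdot(a\nabla k)+P-\e,\qquad D_t\e=\nabla\cdot(b\nabla\e)+\omega(c_1P-c_2\e).
\end{equation}
Note that
\begin{equation}\label{alg}
\omega\nu_T=c_\mu k,\qquad\omega P=c_\mu kS^2.
\end{equation}
The ratio $s$ lies between $1$ and $1/\sigma$, and hence
\begin{equation}\label{s}
\frac{(1+s)^2}{s}\le\frac{(1+\sigma)^2}{\sigma}.
\end{equation}
For a smooth function $G=G(k,\e)$, the chain rule turns \eqref{ke} into
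\begin{equation}\label{bal}
D_tG=\nabla\cdot J_G-Q_G+R_G,
\end{equation}
where
\begin{align*}
J_G&=aG_k\nabla k+bG_\e\nabla\e,\\
Q_G&=a\nabla G_k\cdot\nabla k+b\nabla G_\e\cdot\nabla\e,\\
R_G&=G_k(P-\e)+G_\e\,\omega(c_1P-c_2\e).
\end{align*}

\subsection{Pointwise estimates for \eqref{H}}
From now on
\[
h=1+\frac{4\sigma}{(1+\sigma)^2},\qquad H=k^he^{\lambda\omega},\qquad X=\frac{\nabla k}{k},\qquad Y=\lambda\nabla\omega,\qquad\Gamma=\big(|X|^2+|Y|^2\big)^{1/2}.
\]

\begin{Lemma}[Dissipation and production of $H$]\label{LemH}
Suppose that $k\le K$. There are positive numbers $\lambda_0,C_1,\dots,C_4$, depending only on $K$ and the constants in \eqref{const}, such that for every $\lambda\in(0,\lambda_0]$
\begin{align}
&Q_H\ge C_1aH\Gamma^2,\label{QH}\\
&|J_H|+a|\nabla H|\le C_2aH\Gamma,\label{JH}\\
&R_H\le C_3\lambda HS^2+C_4P.\label{RH}
\end{align}
\end{Lemma}

\begin{proof}
Put $\theta=\lambda\omega(b-a)/a$. By \eqref{alg},
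\begin{equation}\label{theta}
|\theta|=\lambda\Big|\frac1\sigma-1\Big|\frac{c_\mu k}{a}\le\lambda\Big|\frac1\sigma-1\Big|\frac{c_\mu K}{\nu},
\end{equation}
however large $\omega$ is. We have
\[
H_k=\frac Hk(h-\lambda\omega),\qquad H_\e=\lambda\frac Hk,\qquad\lambda\nabla\e=k(\lambda\omega X+Y),\qquad\nabla\frac Hk=\frac Hk\big((h-1)X+Y\big).
\]
It follows that
\begin{equation}\label{Jform}
J_H=aH\big((h+\theta)X+sY\big),\qquad\nabla H=H(hX+Y),
\end{equation}
and
\begin{align*}
Q_H&=\big((h-1)X+Y\big)\cdot J_H-aH\,X\cdot Y\\
&=aH\Big[(h-1)(h+\theta)|X|^2+\big((h-1)(1+s)+\theta\big)X\cdot Y+s|Y|^2\Big].
\end{align*}
For $\theta=0$ the form in square brackets is positive definite if and only if $(h-1)(1+s)^2/s<4h$. This is true, since by \eqref{s} the left-hand side is at most $4$. As $s$ ranges over a compact subset of $(0,\infty)$, there are $\theta_0,C_1>0$, depending only on $\sigma$, such that the form is at least $C_1\Gamma^2$ whenever $|\theta|\le\theta_0$. By \eqref{theta} we can choose $\lambda_0$ so that $|\theta|\le\theta_0$ for all $\lambda\le\lambda_0$. This proves \eqref{QH}, and \eqref{JH} follows from \eqref{Jform}.

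Finally, since $c_2\ge1$,
\[
R_H=H\Big[\big(h+(c_1-1)\lambda\omega\big)\frac Pk-h\omega-(c_2-1)\lambda\omega^2\Big]\le(h+c_1\lambda\omega)\frac{HP}{k}.
\]
Where $\lambda\omega\ge1$, the right-hand side is at most $(h+c_1)c_\mu\lambda HS^2$ by \eqref{alg}. Where $\lambda\omega<1$, it is at most $(h+c_1)eK^{h-1}P$. This gives \eqref{RH}.
\end{proof}

Since $k=H^{1/h}e^{-\lambda\omega/h}$, we also have
\begin{equation}\label{low}
k+\e+\omega\e=k(1+\omega+\omega^2)\le C(\lambda)H^{1/h}.
\end{equation}

\subsection{Lower bounds for $k$ and $\e$}
\begin{Lemma}[Positivity]\label{LemPos}
Suppose that $k$ is bounded in $\Omega_T$ and that $\sup_{t<T}\int_\Omega H\,dx<\infty$ for some $\lambda>0$. Then $k$ and $\e$ are bounded away from zero in $\Omega_T$, and $\omega\in L^q(\Omega_T)$ for all $q<\infty$.
\end{Lemma}

\begin{proof}
Let $K\ge1$ be an upper bound for $k$, and put
\[
z=\log\frac Kk\ge0,\qquad\psi=\frac1\lambda\log(1+H).
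\]
As $\psi^q\le C(q,\lambda)(1+H)$, we have $\psi\in L^q(\Omega_T)$ for all $q<\infty$. The identity $\lambda\omega=\log H-h\log k$ gives
\begin{equation}\label{Osg}
\omega\le\frac h\lambda z+\psi.
\end{equation}
By \eqref{ke},
\[
D_tz-\nabla\cdot(a\nabla z)=-a|\nabla z|^2-\frac Pk+\omega\le\frac h\lambda z+\psi.
\]
Hence $\tilde z=e^{-ht/\lambda}z$ satisfies $D_t\tilde z-\nabla\cdot(a\nabla\tilde z)\le\psi$. {\it Lemma \ref{LemSt}}, which needs no upper bound for $a$, shows that $z$ is bounded. Thus $k$ is bounded away from zero, and \eqref{Osg} yields $\omega\in L^q(\Omega_T)$ for all $q<\infty$. Likewise, $y=-\log\e$ satisfies
\[
D_ty-\nabla\cdot(b\nabla y)=-b|\nabla y|^2-c_1\frac Pk+c_2\omega\le c_2\omega,
\]
and {\it Lemma \ref{LemSt}} bounds $y$ from above.
\end{proof}

\section{Global solvability of \eqref{Duct}: proof of {\it Theorem \ref{ThmA}}}\label{SecA}
For $w=(U,k,\e)$, system \eqref{Duct} has the form
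\begin{equation}\label{nondiv}
\partial_tw-\operatorname{diag}(a,a,b)\Delta w=g(t,w,\nabla w).
\end{equation}
The functions $a,b,g$ are smooth for $k,\e>0$, and $g$ is a polynomial of degree two in $\nabla w$. After subtraction of constants the boundary conditions are linear and homogeneous, and the trace space $W^{2-2/p,p}(\Omega)$ embeds into $C^1(\Ob)$. The local theory of quasilinear parabolic problems \cite{Amann,Pruess} therefore provides a unique local $W^{2,1}_p$ solution for every initial value in the trace space which satisfies the boundary conditions and has $k,\e>0$ in $\Ob$. It is smooth for $t>0$ by the Schauder estimates \cite[Chapter IV]{LSU}.

Let $[0,T)$ be the maximal interval of existence, and suppose that $T<\infty$. We shall show that
\begin{equation}\label{goal}
\inf_{\Omega_T}k>0,\qquad\inf_{\Omega_T}\e>0,\qquad w\in W^{2,1}_p(\Omega_T).
\end{equation}
Then $w(\cdot,T)$ is an admissible initial value, which contradicts the maximality of $T$.

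\medskip\noindent{\bf Step 1} (Upper bounds for $U$ and $k$).
By the maximum principle, $|U|\le M$ in $\Omega_T$ for some $M>0$. Testing \eqref{DU} with $U$ gives
\begin{equation}\label{PL1}
\int_{\Omega_T}P\,dxdt\le\int_{\Omega_T}a|\nabla U|^2\,dxdt<\infty.
\end{equation}
The total energy $E=k+U^2/2$ (cf. \cite{Mielke} for its role in shear flows) satisfies
\[
\partial_tE-\nabla\cdot(a\nabla E)=-\nu|\nabla U|^2-\e+fU\le M|f|,
\]
with $\partial_\nn E=0$ or $E=k_w$ on $\partial\Omega$. By {\it Lemma \ref{LemSt}}, $k\le E\le K$ in $\Omega_T$ for some $K$. Thus {\it Lemma \ref{LemH}} applies.

\medskip\noindent{\bf Step 2} (An integral bound for $H$).
To absorb the first term in \eqref{RH} we multiply $H$ by a convex function of the bounded component $U$, a device which is familiar from, e.g., \cite{Tao}. Choose first $\kappa>0$ and then $\lambda\in(0,\lambda_0]$ so that
\begin{equation}\label{choice}
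\kappa M^2\le\min\Big\{1,\frac{C_1}{C_2^2}\Big\},\qquad 2C_3\lambda\le\kappa\nu.
\end{equation}
This is possible because $C_1,C_2,C_3$ do not depend on $\lambda$. Put $\phi=1+\kappa U^2$, so that $1\le\phi\le2$. From \eqref{bal}, \eqref{DU} and $U|_{\partial\Omega}=0$ we obtain
\begin{align}
\frac{d}{dt}\int_\Omega\phi H\,dx={}&\int_{\partial\Omega}J_H\cdot\nn-\int_\Omega\phi Q_H\,dx-2\kappa\int_\Omega U(J_H+a\nabla H)\cdot\nabla U\,dx\nonumber\\
&-2\kappa\int_\Omega aH|\nabla U|^2\,dx+\int_\Omega\phi R_H\,dx+2\kappa f\int_\Omega UH\,dx.\label{dH}
\end{align}
By {\it Lemma \ref{LemH}}, Young's inequality and \eqref{choice},
\begin{align*}
2\kappa\big|U(J_H+a\nabla H)\cdot\nabla U\big|&\le C_1aH\Gamma^2+\frac{\kappa^2M^2C_2^2}{C_1}aH|\nabla U|^2\le\phi Q_H+\kappa aH|\nabla U|^2,\\
\phi R_H&\le\kappa aH|\nabla U|^2+2C_4P.
\end{align*}
Therefore \eqref{dH} implies
\begin{equation}\label{dH2}
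\frac{d}{dt}\int_\Omega\phi H\,dx\le\int_{\partial\Omega}J_H\cdot\nn+C\int_\Omega(P+H)\,dx.
\end{equation}

The boundary term is removed by a linear correction. Let $\alpha=\beta=0$ in case (N), and $\alpha=H_k(k_w,\e_w)$, $\beta=H_\e(k_w,\e_w)>0$ in case (D). In both cases $J_H\cdot\nn=\alpha a\partial_\nn k+\beta b\partial_\nn\e$ on $\partial\Omega$. By \eqref{ke}, \eqref{low} and $\beta c_1\ge0$,
\begin{align}
\frac{d}{dt}\int_\Omega(\alpha k+\beta\e)\,dx&=\int_{\partial\Omega}J_H\cdot\nn+\int_\Omega\big(\alpha(P-\e)+\beta\omega(c_1P-c_2\e)\big)\,dx\nonumber\\
&\ge\int_{\partial\Omega}J_H\cdot\nn-C\int_\Omega(P+H+1)\,dx.\label{lin}
\end{align}
Put $I(t)=\int_\Omega(\phi H-\alpha k-\beta\e)\,dx$. Since $h>1$, estimate \eqref{low} gives $|\alpha|k+\beta\e\le H/2+C$, and so
\[
\int_\Omega(H+1)\,dx\le2I+C_5.
\]
Subtracting \eqref{lin} from \eqref{dH2} we find $I'\le C\int_\Omega P\,dx+C(2I+C_5)$. In view of \eqref{PL1}, Gronwall's lemma yields
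\[
\sup_{t<T}\int_\Omega H\,dx<\infty.
\]
Now {\it Lemma \ref{LemPos}} gives the first two assertions in \eqref{goal}. It also shows, together with $k\le K$, that
\begin{equation}\label{ell}
\nu\le a,b\le C\quad\text{in }\Omega_T,\qquad\omega\in L^q(\Omega_T)\quad\text{for all }q<\infty.
\end{equation}

\medskip\noindent{\bf Step 3} (Continuity up to $t=T$).
By \eqref{ell} and fact (F1) of {\it Appendix \ref{App}}, $U$ is uniformly H\"older continuous in $\Ob\times[T/4,T)$, with some exponent $\gamma\in(0,1/2]$ in the parabolic metric. For $x_0\in\Ob$, $t_0\in[T/2,T)$ and $0<r\le r_0=\min\{1,\sqrt T/4\}$ let
\[
\mathcal C_r=\mathcal C_r(x_0,t_0)=(B_r(x_0)\cap\Omega)\times(t_0-r^2,t_0).
\]
Put $m=U(x_0,t_0)$ if $B_{2r}(x_0)\subset\Omega$, and $m=0$ otherwise. In both cases $|U-m|\le Cr^\gamma$ in $\mathcal C_{2r}$. We test \eqref{DU} with $(U-m)\zeta^2$, where $\zeta$ is a standard cut-off function for $B_{2r}(x_0)\times(t_0-4r^2,t_0]$ which equals $1$ in $\mathcal C_r$. This gives
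\[
\int_{\mathcal C_r}|\nabla U|^2\,dxdt\le C\int_{\mathcal C_{2r}}\big(r^{-2}|U-m|^2+|U-m|\big)\,dxdt\le Cr^{n+2\gamma}.
\]
Moreover, $\int_{\mathcal C_r}(1+\omega^2)\,dxdt\le Cr^{n+1}$ because $\omega^2\in L^{n+2}(\Omega_T)$. By \eqref{alg}, the source terms in \eqref{Dk} and \eqref{De} are
\[
\nu_T|\nabla U|^2-k\omega\qquad\text{and}\qquad c_1c_\mu k|\nabla U|^2-c_2k\omega^2.
\]
Their moduli are at most $C(1+|\nabla U|^2+\omega^2)$, so both satisfy \eqref{Morrey}. We apply {\it Lemma \ref{LemMo}} to $k$ and $\e$, or to $k-k_w$ and $\e-\e_w$. It follows that $w$ extends continuously to $\Ob\times[0,T]$. The same is then true for $a$ and $b$.

\medskip\noindent{\bf Step 4} (Second derivatives).
The values of $w$ lie in a compact subset of $\R\times(0,\infty)^2$, so that $|g|\le C(1+|\nabla w|^2)$ in \eqref{nondiv}. Applying (F3) to each component, and then \eqref{interp}, we obtain for all $T'<T$
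\[
\|w\|_{W^{2,1}_p(\Omega_{T'})}\le C\big(1+\|\nabla w\|^2_{L^{2p}(\Omega_{T'})}\big)\le\frac12\|w\|_{W^{2,1}_p(\Omega_{T'})}+C.
\]
Letting $T'\uparrow T$ completes the proof of \eqref{goal}, and hence of {\it Theorem \ref{ThmA}}.\qed

\section{Regularity for \eqref{KE}: proof of {\it Theorem \ref{ThmB}}}\label{SecB}
Let $\Omega=\T^3$. The total energy no longer obeys a maximum principle, so that $k$ has to be bounded in another way. By the H\"older and Sobolev inequalities, for all $\zeta\in H^1(\Omega)$ and $\delta>0$,
\begin{equation}\label{form}
\int_\Omega S^2\zeta^2\,dx\le C\|S\|_{L^6}^2\|\zeta\|_{L^2}\|\zeta\|_{H^1}\le\delta\|\nabla\zeta\|_{L^2}^2+C(\delta)\rho(t)\|\zeta\|_{L^2}^2.
\end{equation}
Here $\rho(t)=1+\|S(\cdot,t)\|_{L^6}^4$ belongs to $L^1(0,T)$ by \eqref{L6}.

\medskip\noindent{\bf Step 1} (An upper bound for $k$).
Let
\[
F=k^{14}\e^{-10}=k^4\omega^{-10},\qquad Z=\frac{\nabla\e}{\e}.
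\]
Since $\nabla F_k=14(F/k)(13X-10Z)$ and $\nabla F_\e=-10(F/\e)(14X-11Z)$, we have
\[
Q_F=aF\big[182|X|^2-140(1+s)X\cdot Z+110s|Z|^2\big].
\]
The form in square brackets is positive definite uniformly in $s$, because by \eqref{s} and \eqref{std}
\[
\frac{(1+s)^2}{s}\le\frac{529}{130}<\frac{143}{35}=\frac{4\cdot182\cdot110}{140^2}.
\]
Thus $Q_F\ge C^{-1}|\nabla\sqrt F|^2$. Also $Q_{k^4}=12ak^2|\nabla k|^2\ge3\nu|\nabla k^2|^2$. Distinguishing the cases $\omega\le1$ and $\omega>1$, we estimate the reaction terms by
\begin{align*}
R_F&=F\Big[(14-10c_1)\frac Pk+(10c_2-14)\omega\Big]\le5.2\,k^4\omega^{-9}\le5.2\,(F+k^4),\\
R_{k^4}&\le4k^3P=4c_\mu k^4\omega^{-1}S^2\le4c_\mu(F+k^4)S^2.
\end{align*}
In the first line we used $14-10c_1<0$. We integrate \eqref{bal} for $G=F+k^4$ and apply \eqref{form} to $\zeta=\sqrt F$ and $\zeta=k^2$. The result is
\[
\frac{d}{dt}\int_\Omega(F+k^4)\,dx+C^{-1}\int_\Omega|\nabla\sqrt F|^2\,dx\le C\rho\int_\Omega(F+k^4)\,dx.
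\]
By Gronwall's lemma and \eqref{Sob}, $F\in L^{5/3}(\Omega_T)$. Hence
\[
P=c_\mu k^{3/5}F^{1/10}S^2,\qquad\text{where}\quad F^{1/10}S^2\in L^q(\Omega_T),\quad\frac1q=\frac3{50}+\frac13<\frac25.
\]
As $D_tk-\nabla\cdot(a\nabla k)\le P$, {\it Lemma \ref{LemSt}} gives
\[
\sup_{\Omega_{T'}}k\le C+C\Big(\sup_{\Omega_{T'}}k\Big)^{3/5}\qquad\text{for all }T'<T.
\]
Therefore $k$ is bounded in $\Omega_T$, and $P\in L^q(\Omega_T)$.

\medskip\noindent{\bf Step 2} (The remaining bounds for $k$ and $\e$).
We use {\it Lemma \ref{LemH}} with $\lambda=\lambda_0$. By \eqref{QH} and \eqref{JH}, $Q_H\ge C^{-1}|\nabla\sqrt H|^2$. Integrating \eqref{bal} for $G=H$, and using \eqref{RH} and \eqref{form} with $\zeta=\sqrt H$, we get
\[
\frac{d}{dt}\int_\Omega H\,dx\le C\rho\int_\Omega H\,dx+C_4\int_\Omega P\,dx.
\]
So $\int_\Omega H\,dx$ is bounded, and by {\it Lemma \ref{LemPos}} both $k$ and $\e$ are bounded away from zero. Furthermore,
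\[
D_t\e-\nabla\cdot(b\nabla\e)\le c_1c_\mu kS^2\in L^3(\Omega_T),
\]
so that $\e$ is bounded by {\it Lemma \ref{LemSt}}.

The spatial mean of $u$ is conserved. Korn's inequality and \eqref{L6} therefore give
\begin{equation}\label{uL6}
u,\nabla u\in L^6(\Omega_T).
\end{equation}
The equations \eqref{ke} are now uniformly parabolic, and $|u|^2$ and the source terms belong to $L^3(\Omega_T)$. By (F1), the functions $k,\e,a,b$ extend continuously to $\Omega\times[0,T]$.

\medskip\noindent{\bf Step 3} (Second derivatives).
Let $T'\in[T/2,T)$, write $\|\cdot\|_q$ for the norm of $L^q(\Omega_{T'})$, and put $N=\|(u,k,\e)\|_{W^{2,1}_6(\Omega_{T'})}$. The projection $\mathcal G=\nabla\Delta^{-1}\nabla\cdot$ onto gradients is bounded in $L^6(\Omega)$, and \eqref{KEu} can be written as
\[
\partial_tu-a\Delta u=(\mathrm{Id}-\mathcal G)\big(2Du\,\nabla a-(u\cdot\nabla)u\big)-\mathcal G(a\Delta u).
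\]
Applying (F3) to this equation and to \eqref{ke} we obtain
\begin{equation}\label{N}
N\le C\big(1+\|\nabla k\|_{12}^2+\|\nabla\e\|_{12}^2+\|u\|_{12}^2+\|\nabla u\|_{12}^2+\|\mathcal G(a\Delta u)\|_6\big).
\end{equation}
We claim that, for every $\delta>0$, each term in the brackets is at most $\delta N+C(\delta)$.

For $\nabla k$ and $\nabla\e$ this is \eqref{interp}. For $u$, we use \eqref{uL6} and the embedding inequality \cite[Chapter II, Lemma 3.3]{LSU}, which applies since $6>n+2$:
\[
\|u\|_{12}^2+\|\nabla u\|_{12}^2\le\|u\|_6\|u\|_\infty+\|\nabla u\|_6\|\nabla u\|_\infty\le\delta N+C(\delta).
\]
For the last term let $\tilde a$ be smooth in $\Omega\times[0,T]$. As $\nabla\cdot u=0$,
\[
\nabla\cdot(\tilde a\Delta u)=\sum_{i,j}\big(\partial_j(\partial_i\tilde a\,\partial_ju_i)-\partial_i\partial_j\tilde a\,\partial_ju_i\big).
\]
Consequently
\[
\|\mathcal G(a\Delta u)\|_6\le C\|a-\tilde a\|_\infty N+C(\tilde a)\|\nabla u\|_6.
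\]
Since $a$ is continuous in $\Omega\times[0,T]$, we can take $\tilde a$ as close to $a$ as we wish, and the claim follows.

For small $\delta$, \eqref{N} now bounds $N$ independently of $T'$. This proves {\it Theorem \ref{ThmB}}.\qed

\appendix
\section{Scalar parabolic equations}\label{App}
Let $\Omega$, $n$ and $D_t$ be as in {\it Section \ref{SecH}}, and let $T'<T<\infty$. On the torus all boundary conditions are void. We use the parabolic Sobolev inequality \cite[Chapter II, \S3]{LSU}
\begin{equation}\label{Sob}
\|z\|^2_{L^r(\Omega_{T'})}\le C(\Omega,T)\Big(\sup_{t<T'}\|z(\cdot,t)\|^2_{L^2(\Omega)}+\|\nabla z\|^2_{L^2(\Omega_{T'})}\Big),\qquad r=\frac{2(n+2)}{n}.
\end{equation}
The first lemma is classical, cf. \cite[Chapter III, \S7]{LSU}. We include the proof to show that no upper bound for the diffusivity enters.

\begin{Lemma}[Upper bound]\label{LemSt}
Let $z$ be continuous in $\Ob\times[0,T)$ and smooth for $t>0$, and let
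\[
D_tz-\nabla\cdot(A\nabla z)\le\psi,\qquad\text{where }A\ge\nu,\ \psi\ge0.
\]
Assume that $z(\cdot,0)\le\ell$, and that either $\partial_\nn z=0$ or $z\le\ell$ on $\partial\Omega$. Then for $q>(n+2)/2$
\[
z\le\ell+C(\Omega,\nu,q,T)\|\psi\|_{L^q(\Omega_{T'})}\qquad\text{in }\Omega_{T'}.
\]
\end{Lemma}

\begin{proof}
For $j\ge\ell$ let $z_j=(z-j)_+$, and let $\mu(j)$ be the measure of $\{z>j\}\cap\Omega_{T'}$. We test with $z_j$. The boundary and transport terms vanish, and \eqref{Sob} gives
\[
\|z_j\|_{L^r}^2\le C\int_{\Omega_{T'}}\psi z_j\,dxdt\le C\|\psi\|_{L^q}\|z_j\|_{L^r}\,\mu(j)^{1-\frac1q-\frac1r}.
\]
Hence $(j'-j)^r\mu(j')\le C\|\psi\|_{L^q}^r\,\mu(j)^{r-1-r/q}$ for $j'>j$. The last exponent exceeds $1$ because $q>(n+2)/2$, and Stampacchia's iteration lemma gives the assertion.
\end{proof}

We need three known facts. In each of them the boundary condition is the homogeneous Dirichlet or the homogeneous Neumann (no-flux) condition.
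\begin{enumerate}
\item[(F1)] Let $A$ be measurable with $\nu\le A\le\Lambda$, and let $z$ be a bounded weak solution of $D_tz-\nabla\cdot(A\nabla z)=g$ in $\Omega\times(t_1,T)$. Suppose that $g$ and, if there is a transport term, $|u|^2$ belong to $L^q$ for some $q>(n+2)/2$. Then $z$ is uniformly H\"older continuous in $\Ob\times[t_2,T)$ for every $t_2>t_1$. See \cite[Chapter III, \S10]{LSU} and \cite[Chapter VI]{Lieberman}.
\item[(F2)] For such $A$, the Green function of $\partial_t-\nabla\cdot(A\nabla)$ satisfies \cite{Daners}
\[
0\le\mathcal K(x,t;y,t')\le\frac{C}{(t-t')^{n/2}}\exp\Big(-\frac{|x-y|^2}{C(t-t')}\Big),\qquad0\le t'<t<T.
\]
\item[(F3)] Let $A$ be continuous and positive in $\Ob\times[0,T]$, and let $p>n+2$. Then every $z\in W^{2,1}_p(\Omega_{T'})$ obeying the boundary condition satisfies
\[
\|z\|_{W^{2,1}_p(\Omega_{T'})}\le C\big(\|\partial_tz-A\Delta z\|_{L^p(\Omega_{T'})}+\|z(\cdot,0)\|_{W^{2,p}(\Omega)}\big),
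\]
with $C$ independent of $z$ and $T'$. See \cite[Chapter IV, \S9]{LSU} and \cite{DHP}.
\end{enumerate}

\begin{Lemma}[Continuity]\label{LemMo}
Let $\Omega\subset\R^n$, and let $z,A,g$ be smooth in $\Ob\times(0,T)$ with $\nu\le A\le\Lambda$. Suppose that $\partial_tz-\nabla\cdot(A\nabla z)=g$, with $z=0$ or $\partial_\nn z=0$ on $\partial\Omega$. Suppose also that, for some $\gamma>0$,
\begin{equation}\label{Morrey}
\int_{\mathcal C_r(x_0,t_0)}|g|\,dxdt\le Cr^{n+2\gamma}\qquad\text{for all }x_0\in\Ob,\ t_0\in[T/2,T),\ r\le r_0,
\end{equation}
with $\mathcal C_r$ and $r_0$ as in {\it Section \ref{SecA}}. Then $z(\cdot,t)$ converges uniformly as $t\uparrow T$.
\end{Lemma}

\begin{proof}
Let $0<\tau\le r_0^2$. For $t\in(T-\tau,T)$ we write $z=z_1+z_2$, where
\[
z_2(x,t)=\int_{T-\tau}^t\int_\Omega\mathcal K(x,t;y,t')g(y,t')\,dydt'.
\]
Put $r_j=2^{-j}\sqrt\tau$ for $j\ge0$, and cover $\Ob$ by balls $B_{r_j}(x_i)$ with $r_j$-separated centres $x_i\in\Ob$. By (F2) and \eqref{Morrey}, the part of the integral with $r_{j+1}^2\le t-t'<r_j^2$ is bounded in modulus by
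\[
Cr_j^{-n}\,r_j^{n+2\gamma}\sum_i\exp\Big(-\frac{|x-x_i|^2}{Cr_j^2}\Big)\le Cr_j^{2\gamma}.
\]
Hence $|z_2|\le C\tau^\gamma$, with $C$ independent of $\tau$. The function $z_1$ solves the homogeneous equation with the bounded initial value $z(\cdot,T-\tau)$. It is therefore bounded, and by (F1) it converges uniformly as $t\uparrow T$. Thus
\[
\limsup_{t,t'\uparrow T}\|z(\cdot,t)-z(\cdot,t')\|_{L^\infty(\Omega)}\le C\tau^\gamma,
\]
and it remains to let $\tau\to0$.
\end{proof}

Finally, let $z\in C(\Ob\times[0,T])$ belong to $W^{2,1}_p(\Omega_{T'})$ for all $T'<T$. Then for every $\delta>0$
\begin{equation}\label{interp}
\|\nabla z\|^2_{L^{2p}(\Omega_{T'})}\le\delta\|z\|_{W^{2,1}_p(\Omega_{T'})}+C(\delta,z)\qquad\text{for all }T'<T.
\end{equation}
To see this, take $\tilde z\in C^\infty(\Ob\times[0,T])$ uniformly close to $z$, apply the Gagliardo-Nirenberg inequality $\|\nabla v\|^2_{L^{2p}(\Omega)}\le C\|v\|_{L^\infty(\Omega)}\|v\|_{W^{2,p}(\Omega)}$ to $v=z-\tilde z$, and integrate its $p$-th power in time.

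\end{document}
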